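# Convergence to a Convention in Games with Many Actions Under Sampling Best Response Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a large population revise their actions by best responding to a random sample of $k\ge 2$ observations. In coordination games with two actions, a common sample size is known to lead to a single convention from almost every initial state. We prove this for every pure coordination game, with any number $m$ of actions and any $k$. The result extends to all games with an M-convex potential, including competition between technologies with arbitrary increasing returns and nested compatibility. It fails for general coordination games, already with three actions. Finally, in every game with an M-convex potential, a population of $N$ agents reaches a convention in expected time at most $(m-1)k(k+2m)\ln N$ from every initial state.

**Keywords:** learning, coordination, sampling best response dynamics, network externalities, discrete convexity, speed of convergence. **JEL codes:** C72, C73.

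## 1. Introduction

Applications of coordination games usually presume that society ends up in one of the pure equilibria. The presumption is less obvious when people know little about what others do. Suppose that you must choose one of several messaging services. They differ in quality, and each is useful only for reaching those who have also adopted it. You ask a few acquaintances what they use, and pick the service that would be best if their answers were representative. A good service with few users may win your sample, and so may a poor service with many users. Later on, someone asks you. Does one service take over, or can sampling errors keep several of them alive forever?

The standard model of this process is the *sampling best response dynamic* (Sandholm, 2001; Osborne and Rubinstein, 2003; Oyama et al., 2015). Each revising agent observes the actions of $k$ randomly drawn agents and best responds to their empirical distribution.

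For two actions the answer is known. Arigapudi et al. (2025) show that miscoordination can be stable if sample sizes differ across agents, and that it is unstable if all agents have the same sample size $k\ge2$. To our knowledge, the question of convergence with three or more actions has remained open, even for pure coordination games. The state space then has dimension at least two, so one must exclude cycles and more complicated attractors as well as stable mixed states.

Our first result (Theorem 1) settles the question for symmetric pure coordination games. For all payoffs and all $k\geq 2$, every mixed rest point is linearly unstable, and almost every trajectory converges to a pure equilibrium. The equilibria that are reached are those that a single deviant observation cannot overturn.

The proof rests on a counting property. Each action has a *quota*, a number of times that it must appear in a sample in order to be chosen, and the quotas of the $m$ actions add up to $k+m-1$. This is exactly the sum needed for the dynamic to expand a weighted volume, and the expansion forces the actions out one at a time.

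Theorem 2 shows that quotas exist in every game with an M-convex potential, and extends the result to these games. Proposition 2 shows that some restriction on payoffs is needed: a three-action coordination game can have a stable interior state although all agents have the same sample size. Theorem 3 treats finite populations. It gives a bound on the time to reach a convention that is logarithmic in the population size, polynomial in $k$ and $m$, and independent of the payoffs and the initial state.

**Outline:** The rest of the Introduction discusses earlier work, and Section 2 sets up the model. Section 3 treats pure coordination games, Section 4 more general symmetric games, and Section 5 finite populations. Every argument that is only sketched in the text is proved in full in the Appendix.

### 1.1. Related Literature

Sandholm (2001) shows that sampling leads almost globally to a $1/k$-dominant equilibrium when there is one. Oyama et al. (2015) extend this to iterated $p$-dominance and random sample sizes, and prove a converse for supermodular games. These results concern cases in which a single equilibrium is selected. Ours also apply when many equilibria are stable, as in every pure coordination game once $k$ is large. The closest paper is Arigapudi et al. (2025), which we discuss in Section 4.4.

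When all conventions are equally good, best responding to a sample is the plurality rule. Chen and Redner (2005) study mean-field plurality models. Becchetti et al. (2017) and d'Amore et al. (2026), among others, bound consensus times under synchronous updating. Their bounds have a better dependence on $k$ and $m$ than ours, but they concern rules that treat all alternatives alike. In economics, Kreindler and Young (2013) obtain fast convergence in two-action games with noisy choice. Arieli and Young (2016) show that better reply dynamics can take exponential time in the population size, even in weakly acyclic games.

We borrow two tools. Weighted volumes are a classical way to exclude interior attractors of the replicator dynamic in asymmetric games (Eshel and Akin, 1983; Hofbauer and Sigmund, 1998). M-convexity comes from discrete convex analysis (Murota, 2003), and our derivation of quotas from it is the minimizer cut argument of Shioura (1998).

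## 2. Model

A unit mass of agents chooses among the actions in $A=\{1,\dots,m\}$, where $m\ge2$. A *state* is a point $p$ of the simplex $\Delta$ of distributions on $A$. We write $p(S)=\sum_{a\in S}p_a$, and use the same notation for other vectors. The unit vectors $e_a$ are the *pure* states, and all other states are *mixed*. A state is *interior* if all its coordinates are positive. The payoff of action $a$ in state $p$ is $F_a(p)$. Under random matching in a symmetric two-player game $u$, it is $F_a(p)=\sum_b u(a,b)p_b$.

Fix a sample size $k\ge2$. A *sample* is a vector $z\in\mathbb Z_{\ge0}^A$ with $z(A)=k$. Let $Z_S$ be the set of samples that contain only actions in $S$. An agent who observes $z$ chooses the action $f(z)$ that maximizes $F_a(z/k)$ over $a \in A$. Ties are broken by an arbitrary fixed priority order on $A$.

Agents revise at rate 1 and draw their $k$ observations independently. A revising agent thus chooses $a$ with probability
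$$w_a(p)=\sum_{z:\,f(z)=a}\frac{k!}{\prod_b z_b!}\prod_b p_b^{z_b},\tag{2.1}$$
and the *sampling best response dynamic* is
$$\dot p=w(p)-p.\tag{2.2}$$
Since $\dot p_a\ge-p_a$, we have $p_a(t)\ge e^{-t}p_a(0)$, so interior trajectories remain interior.

**Definition 1.** A rest point is *linearly unstable* if the Jacobian of (2.2) on the tangent space of $\Delta$ has an eigenvalue with positive real part. It is *asymptotically stable* if it is Lyapunov stable and attracts all nearby states.

**Definition 2.** A nonempty set $S\subseteq A$ is *closed* if $f(z)\in S$ for all $z\in Z_S$.

**Definition 3.** Action $a$ is *resistant* if $f\big((k-1)e_a+e_b\big)=a$ for all $b\in A$.

Taking $b=a$ shows that if $a$ is resistant, then $e_a$ is a Nash equilibrium.

We regard $w_a$ as the homogeneous polynomial (2.1) on $\mathbb R^A$, and write $\partial_a$ for $\partial/\partial p_a$. If $S$ is closed, the face $\Delta_S$ of states supported in $S$ is forward invariant. The divergence of the dynamic on this face is
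$$\operatorname{div}_S(p)=\sum_{a\in S}\partial_a w_a(p)-(k+|S|-1).\tag{2.3}$$
To see this, note that $\sum_{a\in S}w_a(p)=p(S)^k$ for all $p\in\mathbb R^S$. On $\Delta_S$, therefore, each column of the matrix $(\partial_b w_a)_{a,b\in S}$ sums to $k$. The matrix preserves the vectors with zero sum, and its trace on that subspace is its full trace minus $k$. The term $-p$ in (2.2) contributes $-(|S|-1)$.

## 3. Pure Coordination Games

In a *pure coordination game*, two players who both choose $a$ get $u_a>0$, and players who choose different actions get zero. Thus $f(z)$ maximizes $u_az_a$.

### 3.1. Stability of Conventions

The choice rule clearly has the following property.

> **(R) Reinforcement.** If $f(z)=a$ and $z_b\ge1$, then $f(z-e_b+e_a)=a$.

The stability of a pure state is decided by the samples in which a rare action appears exactly once. This technique is known. It is used for payoff sampling dynamics by Sandholm et al. (2020) and Arigapudi et al. (2021), and for the present dynamic by Arigapudi et al. (2025). We need the following version.

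**Proposition 1.** *Assume (R). If $a$ is resistant, then $e_a$ is asymptotically stable. Otherwise, no interior trajectory converges to $e_a$.*

*Proof.* If $a$ is resistant, another action is chosen only when at least two observations differ from $a$. Hence $x=1-p_a$ satisfies $\dot x\le\binom k2x^2-x$, which gives asymptotic stability.

Otherwise, $f((k-1)e_a+e_b)=c\ne a$ for some $b$. By (R), $f((k-1)e_a+e_c)=c$, and so $\dot p_c\ge(kp_a^{k-1}-1)p_c$. This is positive at all interior states near $e_a$. ∎

In a pure coordination game, $a$ is resistant if $(k-1)u_a>\max_{b\ne a}u_b$, and it is not resistant if the reverse strict inequality holds.

### 3.2. Instability of Miscoordination

**Theorem 1.** *In every pure coordination game and for every $k\ge2$:*

1. *every mixed rest point is linearly unstable; and*
2. *there is an open set of initial states, of full Lebesgue measure in $\Delta$, from each of which the population converges to $e_a$ for some resistant action $a$.*

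The intuition is as follows. If action $a$ is chosen only when it is observed at least $r_a$ times, then the elasticity of $w_a$ with respect to $p_a$ is at least $r_a$. At an interior rest point, $w_a=p_a$, so these elasticities are the derivatives that appear in (2.3). The numbers $r_a$ add up to exactly the constant subtracted in (2.3). Samples in which the chosen action exceeds its quota then make the divergence positive. Away from rest points, the same accounting works for averages over time.

*Proof.* We use four claims. Only the first depends on the payoffs. The others hold for every choice rule that satisfies (R) and the following property.

> **(Q) Quotas.** For every closed set $S$ there are nonnegative integers $(r_a)_{a\in S}$ such that
> $$\sum_{a\in S}r_a=k+|S|-1\qquad\text{and}\qquad z_{f(z)}\ge r_{f(z)}\ \text{ for all }z\in Z_S.$$

The quotas depend on $S$. Note that if $|S|\ge2$ and $r_a\ge1$, then $S\setminus\{a\}$ is also closed.

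**Claim 1.** *Every pure coordination game satisfies (Q).*

*Proof.* List the pairs $(a,j)$, with $a\in S$ and $j=1,2,\dots$, in increasing order of $ju_a$. Among tied pairs, put the action with lower priority first. Let $r_a-1$ be the number of pairs belonging to $a$ among the first $k-1$ pairs. These numbers have the required sum.

A sample $z\in Z_S$ determines the $k$ pairs $(a,j)$ with $j\le z_a$. The last of them in the list is $(f(z),z_{f(z)})$. It cannot be among the first $k-1$ pairs, so $z_{f(z)}\ge r_{f(z)}$. ∎

For example, if $(u_1,u_2,u_3)=(5,3,2)$ and $k=5$, the quotas for $S=A$ are $(2,2,3)$.

**Notation.** Let $w_a^S$ be the part of the sum (2.1) that comes from samples in $Z_S$.

**Claim 2.** *Let $S$ be closed, with $r_a<k$ for all $a\in S$. If $p\in\Delta$ and $p_a>0$ for all $a\in S$, then*
$$\sum_{a\in S}\partial_a w_a^S(p)\ \ge\ \sum_{a\in S}r_a\frac{w_a^S(p)}{p_a}+\frac{p(S)^{k-1}}{k}.\tag{3.1}$$

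*Sketch of Proof.* Property (Q) gives the inequality without its last term. By (R), a sample in which $a$ is chosen with exactly $r_a$ appearances can be turned into one in which it is chosen with more. Comparing the probabilities of the two kinds of sample gives the last term (Appendix A.1).

Part 1 of the theorem follows. The support $S$ of a mixed rest point $p$ is closed. Each $a\in S$ has $r_a<k$, since otherwise $w_a(p)\le p_a^k<p_a$. As $w_a^S(p)=p_a$, equations (2.3) and (3.1) give $\operatorname{div}_S(p)\ge1/k$. The tangent space of $\Delta_S$ is invariant under the Jacobian, so some eigenvalue has real part at least $1/(k(m-1))$.

For part 2, let $\phi_t$ be the time-$t$ map of the dynamic, in the coordinates $p_1,\dots,p_{m-1}$. For an interior initial state $p$, with trajectory $p(t)=\phi_t(p)$, define
$$V_t(p)=\frac{\det D\phi_t(p)}{\prod_{a\in A}p_a(t)}.$$

**Claim 3.** *For almost every interior $p$, $\ \liminf_{t\to\infty}t^{-1}\ln V_t(p)\le0$.*

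*Sketch of Proof.* Up to a factor that does not depend on $t$, $V_t$ is the expansion of volume in the coordinates $\ln(p_a/p_m)$. These coordinates grow at most linearly in time, so the available volume grows only polynomially (Appendix A.2).

**Claim 4.** *If the trajectory of an interior state $p$ does not converge to a pure state, then $\liminf_{t\to\infty}t^{-1}\ln V_t(p)\ge1/k$.*

*Sketch of Proof.* An action with a quota of at least 2 that becomes rare enough dies out at the fastest possible exponential rate. Remove such actions one at a time, recomputing the quotas after each removal. When no further action can be removed, integrate (3.1) along the trajectory (Appendix A.3).

By Claims 3 and 4, almost every interior trajectory converges to a pure state. By Proposition 1, its limit is $e_a$ for a resistant action $a$. These states are asymptotically stable, so the union of their basins is open. ∎

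## 4. General Symmetric Games

The proof of Theorem 1 uses only (R) and (Q). We now derive both properties from a convexity condition on payoffs. The condition allows nonlinear payoffs, partial compatibility between actions, and best responses that do not appear in the sample.

### 4.1. Definitions

Let $L=\{x\in\mathbb Z^A:\ x(A)=k-1,\ x_a\ge-1\text{ for all }a\}$. This finite set contains $z-e_a$ for every sample $z$ and every action $a$.

**Definition 4** (see Murota, 2003)**.** A function $\Phi:L\to\mathbb R$ is *M-convex* if, whenever $x,y\in L$ and $x_a>y_a$, there is an action $b$ with $x_b<y_b$ such that
$$\Phi(x)+\Phi(y)\ \ge\ \Phi(x-e_a+e_b)+\Phi(y+e_a-e_b).\tag{4.1}$$

**Definition 5.** A game has an *M-convex potential* for sample size $k$ if there is an M-convex function $\Phi$ such that, for every sample $z$ and all $a,b\in A$,
$$F_a(z/k)-F_b(z/k)=\Phi(z-e_b)-\Phi(z-e_a).\tag{4.2}$$

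Condition (4.2) says that the advantage of $a$ over $b$ equals the gain in potential from moving one unit from $b$ to $a$. Convexity of the potential expresses increasing returns to such moves.

### 4.2. Result

**Theorem 2.** *A game with an M-convex potential satisfies (R) and (Q). Consequently, both conclusions of Theorem 1 hold for it.*

*Sketch of Proof.* The best response to $z$ is the action whose removal leaves the lowest potential. Let $q$ minimize $\Phi$ over the vectors supported in $S$. If the best response $a$ had $z_a\le q_a$, an exchange between $q$ and $z-e_a$ would contradict one of these two minimality properties. Hence $r_a=q_a+1$ are quotas. A second exchange gives (R). See Appendix A.4.

The theorem yields an exact criterion for equilibrium selection.

**Corollary 1.** *A game with an M-convex potential has at least one resistant action. The population converges to $e_a$ from almost every initial state if and only if $a$ is the only resistant action.*

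*Proof.* By Theorem 2, the basins of the resistant actions cover almost all of $\Delta$. By Proposition 1, each of them has positive measure. ∎

### 4.3. Applications

A family $\mathcal B$ of nonempty subsets of $A$ is *nested* if any two of its members are disjoint or one contains the other. Consider payoffs of the form
$$F_a(p)=\sum_{B\in\mathcal B:\ a\in B}v_B\big(p(B)\big),\qquad v_B:[0,1]\to\mathbb R\text{ nondecreasing}.\tag{4.3}$$
The following fact is a standard construction of M-convex functions (Murota, 2003). Appendix A.5 includes its proof.

**Fact 1.** *If $\mathcal B$ is nested, the game (4.3) has an M-convex potential for every $k$.*

**Competing technologies.** Let $F_a(p)=v_a(p_a)$, where the $v_a$ are arbitrary nondecreasing functions. This describes technologies with different stand-alone values and different returns to adoption, in the spirit of Arthur (1989). It includes pure coordination games and the $n$-player unanimity games $F_a(p)=u_ap_a^{n-1}$. By Theorem 2, one technology takes the whole market from almost every initial state. Apart from ties, technology $a$ does so from a set of positive measure if and only if
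$$v_a\Big(\frac{k-1}{k}\Big)>\max_{b\ne a}v_b\Big(\frac1k\Big).$$

**Nested compatibility.** Suppose that products are grouped into platforms and platforms into standards, with network benefits at every level. These are the payoffs (4.3). From almost every initial state, the population coordinates on a single product, however weak the network benefits at the product level are.

**Distance on a tree.** Let the actions be nodes of a tree with edge lengths $\ell_g\ge0$ and distance $d$. Let $u(a,b)=s_a-d(a,b)$, where $s_a$ is an intrinsic value. Choose a root, and let $B_g$ be the set of actions below edge $g$. These sets are nested, and
$$F_a(p)=s_a+\sum_{g:\ a\in B_g}\ell_g\big(2p(B_g)-1\big)-\sum_g\ell_g\,p(B_g).$$
The last sum does not depend on $a$, so Fact 1 and Theorem 2 apply.

### 4.4. Comparison with Arigapudi et al. (2025)

For symmetric two-action coordination games, Arigapudi et al. (2025, Theorem 1) show that a common sample size $k\ge2$ allows at most one interior rest point, and that this point is unstable. Their proof uses the fact that a binomial tail probability has at most one interior fixed point. Convergence then follows because the state space is an interval. Theorems 1 and 2 establish instability and convergence for any number of actions.[^1]

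[^1]: That paper also has an online appendix with extensions to more actions and more players, which we have not been able to consult. Our comparison is with the theorems in its main text.

Their Theorem 2 shows that the assumption of a common sample size cannot be dropped. With three actions, a restriction on payoffs is needed as well.

**Proposition 2.** *Let $k=3$, let ties be broken in favor of the lowest-numbered action, and consider the symmetric two-player game with payoff matrix*
$$\begin{pmatrix}3&2&0\\0&3&2\\2&0&3\end{pmatrix}.$$
*All three pure states are strict equilibria, yet no interior trajectory converges to any of them, and there is an asymptotically stable interior rest point.*

The proof is in Appendix A.6. Property (Q) fails in this game, because each action can be chosen after a single appearance.

Arigapudi et al. (2025) also treat two-action games between two populations with different payoffs. Our argument is for a single population, and we do not settle the two-population problem with many actions.

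## 5. Finite Populations

Suppose now that there are $N>k$ agents, each of whom revises at the times of an independent Poisson process with rate 1. A revising agent observes $k$ distinct other agents, drawn uniformly, and chooses according to $f$. Let $\tau$ be the first time at which all agents play the same action $a$ and $f(ke_a)=a$. Such a state is an absorbing Nash equilibrium.

**Theorem 3.** *Assume (R) and (Q), as holds in every game with an M-convex potential. From every initial state,*
$$\mathbb E[\tau]\le(m-1)\,k\,(k+2m)\ln N.$$

*Sketch of Proof.* If an action has fewer users than its quota, it is never chosen again, and it disappears once everyone has revised. On the states where all actions meet their quotas, we construct a positive measure that loses a fraction of at least $1/(kN)$ of its mass at every state with each revision. It plays the role of the weighted volume in Section 3. The process therefore leaves these states in logarithmic time. We then repeat the argument with one action fewer (Appendix A.7).

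For fixed $k$ and $m$, the order $\ln N$ cannot be improved. If the population is initially split evenly between two actions, then everyone in at least one of the two halves must revise before time $\tau$. This takes expected time $(1-o(1))\ln N$.

# Appendix

## A. Proofs

### A.1. Proof of Claim 2

Both sides of (3.1) depend only on $(p_a)_{a\in S}$ and are homogeneous of degree $k-1$. We may therefore assume that $p(S)=1$. Draw a sample $z$ from $p$, and for $a\in S$ put
$$P_a^0=\Pr\big(f(z)=a,\ z_a=r_a\big),\qquad P_a^+=\Pr\big(f(z)=a,\ z_a>r_a\big).$$
By (Q), $w_a^S=P_a^0+P_a^+$. Differentiating (2.1) term by term gives
$$p_a\,\partial_aw_a^S-r_aw_a^S=\mathbb E\big[(z_a-r_a)\mathbf 1_{\{f(z)=a\}}\big]\ \ge\ P_a^+.\tag{A.1}$$

Now regard samples as ordered sequences. A sequence counted in $P_a^0$ has an entry other than $a$, because $r_a<k$. Replace its first such entry by $a$. By (R), the resulting sequence is counted in $P_a^+$.

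Each preimage of a given sequence is obtained by choosing one of at most $k$ positions that hold $a$, and writing some $b\ne a$ there. This multiplies the probability by $p_b/p_a$. Hence
$$P_a^0\le k\,\frac{1-p_a}{p_a}\,P_a^+,\qquad\text{and so}\qquad w_a^S\le\frac{k}{p_a}\,P_a^+.$$
Divide (A.1) by $p_a$ and sum over $a\in S$. Since $S$ is closed, $\sum_{a\in S}w_a^S=1$, and (3.1) follows. ∎

### A.2. Proof of Claim 3

For $0<\eta<1/m$, let $K_\eta=\{p\in\Delta:\ p_a\ge\eta\text{ for all }a\}$. The map $\phi_t$ is injective, has positive Jacobian determinant, and sends $K_\eta$ into $K_{\eta e^{-t}}$. Therefore
$$\int_{K_\eta}V_t(p)\,dp\ \le\ \int_{K_{\eta e^{-t}}}\frac{dp}{\prod_{a\in A}p_a}.$$

The change of variables $y_a=\ln(p_a/p_m)$, for $a<m$, has Jacobian determinant $1/\prod_{a\in A}p_a$. On $K_{\eta e^{-t}}$ we have $|y_a|\le t+\ln(1/\eta)$. The right-hand side is thus at most $\big(2t+2\ln(1/\eta)\big)^{m-1}$.

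By Fatou's lemma along integer times, $\liminf_{t\to\infty}t^{-(m-1)}V_t(p)<\infty$ for almost every $p\in K_\eta$. Letting $\eta\to0$ along a sequence proves the claim. ∎

### A.3. Proof of Claim 4

Fix an interior trajectory that does not converge to a pure state. Say that action $b$ *vanishes* if $\limsup_{t\to\infty}t^{-1}\ln p_b(t)\le-1$.

Let $S$ be minimal among the closed sets such that all actions outside the set vanish. There is such a set, because $A$ qualifies. We have $|S|\ge2$, since the trajectory does not converge to a pure state. Let $(r_a)_{a\in S}$ be quotas for $S$, and put $\varepsilon(t)=\sum_{b\notin S}p_b(t)$. Then
$$\varepsilon(t)\le e^{-t+o(t)}\qquad\text{and}\qquad 0\le w_a-w_a^S\le k\varepsilon,\tag{A.2}$$
where the second bound holds because $k\varepsilon$ bounds the probability of observing an action outside $S$.

**Step 1: If $r_a\ge2$, then $\inf_t p_a(t)>0$.** Action $a$ is chosen only if it appears at least twice or an action outside $S$ appears. Hence
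$$\dot p_a\le k^2p_a^2-p_a+k\varepsilon.\tag{A.3}$$
Suppose that $\liminf_{t\to\infty}p_a(t)=0$, and let $\delta=1/(2k^2)$. There is a time at which $p_a<\delta$ and after which $k\varepsilon<\delta/2$. By (A.3), $p_a$ stays below $\delta$ from then on. Thus $\dot p_a\le-p_a/2+k\varepsilon$, which gives $p_a\to0$.

For each $\theta\in(0,1)$, (A.2) and (A.3) now give $\dot p_a\le-\theta p_a+e^{-\theta t}$ for large $t$. Hence $p_a(t)=O(te^{-\theta t})$, and so $a$ vanishes. Since $S\setminus\{a\}$ is closed, this contradicts the minimality of $S$.

**Step 2: $r_a<k$ for all $a\in S$.** Suppose that $r_a\ge k$. Then $w_a^S\le p_a^k\le p_a^2$, so
$$\dot p_a\le-p_a(1-p_a)+k\varepsilon.$$
By Step 1, and because $p_a$ does not tend to 1, there is $\eta\in(0,1/2)$ such that $p_a>\eta$ at all times and $p_a\le1-\eta$ at arbitrarily late times. At all sufficiently late times, however, $\dot p_a\le-\eta(1-\eta)/2$ whenever $p_a\in[\eta,1-\eta]$. So $p_a$ eventually reaches $\eta$, a contradiction.

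**Step 3: Time averages.** For $a\in S$, let
$$G_a(t)=\int_0^t\frac{w_a^S(p(s))}{p_a(s)}\,ds\ \ge0.$$
By (2.2) and (A.2),
$$\frac{d}{dt}\big(e^{t-G_a}p_a\big)=e^{t-G_a}\big(w_a-w_a^S\big)\le ke^t\varepsilon.$$
Integrating gives $e^{t-G_a(t)}p_a(t)\le1+k\int_0^te^s\varepsilon(s)\,ds\le e^{o(t)}$. That is,
$$G_a(t)\ge t+\ln p_a(t)-o(t).\tag{A.4}$$

**Step 4: Expansion.** The polynomials $w_a$ have nonnegative coefficients, so $\sum_{a\in A}\partial_aw_a\ge\sum_{a\in S}\partial_aw_a^S$. By Step 2, Claim 2 applies. Liouville's formula and (2.3), used for the whole set $A$, yield
$$\ln\det D\phi_t\ \ge\ \sum_{a\in S}r_aG_a(t)+\frac1k\int_0^t\big(1-\varepsilon(s)\big)^{k-1}ds-(k+m-1)t.$$
Substitute (A.4), and use $\sum_{a\in S}r_a=k+|S|-1$ and $\varepsilon\to0$. This gives
$$\ln\det D\phi_t\ \ge\ \sum_{a\in S}r_a\ln p_a(t)+\frac tk-(m-|S|)\,t-o(t).$$
Subtracting $\sum_{a\in A}\ln p_a(t)$, we obtain
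$$\ln V_t\ \ge\ \frac tk+\sum_{a\in S}(r_a-1)\ln p_a(t)-\sum_{b\notin S}\big(t+\ln p_b(t)\big)-o(t).$$
In the first sum, the terms with $r_a\le1$ are nonnegative, and the other terms are bounded by Step 1. In the second sum, each term is at most $o(t)$, because $b$ vanishes. Hence $\ln V_t\ge t/k-o(t)$. ∎

### A.4. Proof of Theorem 2

Give the actions distinct ranks $\sigma_a$ that increase with their priority, and add $\gamma\sum_a\sigma_ax_a$ to $\Phi(x)$. A linear term does not affect (4.1). By (4.2), if $\gamma>0$ is small enough, the modified function satisfies
$$\Phi(z-e_{f(z)})<\Phi(z-e_c)\quad\text{for every sample }z\text{ and every }c\ne f(z).\tag{A.5}$$

**Property (Q).** Let $S$ be closed, and let $L_S$ be the set of vectors in $L$ that are zero outside $S$. Let $q$ minimize $\Phi$ on $L_S$, and put $r_a=q_a+1$ for $a\in S$. These are nonnegative integers with sum $k+|S|-1$.

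Take $z\in Z_S$, and let $a=f(z)$ and $y=z-e_a$. Then $a\in S$ and $y\in L_S$. Suppose that $z_a<r_a$, which means that $q_a>y_a$. By (4.1), there is an action $b$ with $q_b<y_b$ such that
$$\Phi(q)+\Phi(z-e_a)\ \ge\ \Phi(q-e_a+e_b)+\Phi(z-e_b).$$
Necessarily $b\in S\setminus\{a\}$ and $q-e_a+e_b\in L_S$. The first term on the right is therefore at least $\Phi(q)$. The second exceeds $\Phi(z-e_a)$, by (A.5). This is a contradiction.

**Property (R).** Let $f(z)=a$, let $b\ne a$ satisfy $z_b\ge1$, and put $z'=z-e_b+e_a$. Fix $c\ne a$, and apply (4.1) at coordinate $a$ to $x=z'-e_c$ and $y=z-e_a$. Since $x-y=2e_a-e_b-e_c$, the other coordinate in the exchange is $b$ or $c$. In either case we get
$$\Phi(z'-e_c)+\Phi(z-e_a)\ \ge\ \Phi(z-e_b)+\Phi(z-e_c).$$
By (A.5), it follows that $\Phi(z'-e_c)>\Phi(z-e_b)=\Phi(z'-e_a)$. This holds for every $c\ne a$, so $f(z')=a$.

Proposition 1 and Claims 2–4 use only (R) and (Q). Both conclusions of Theorem 1 follow as before. ∎

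### A.5. Proof of Fact 1

By adding sets with $v_B=0$, we may assume that $\mathcal B$ contains $A$ and all singletons. Every member that is not a singleton is then partitioned by its *children*, the maximal members strictly contained in it.

Extend $v_B$ by $v_B(0)$ to the left of 0 and by $v_B(1)$ to the right of 1. Choose $\psi_B:\mathbb Z\to\mathbb R$ with $\psi_B(j)-\psi_B(j-1)=v_B(j/k)$. Each $\psi_B$ is convex. Define
$$\Phi(x)=\sum_{B\in\mathcal B}\psi_B\big(x(B)\big),\qquad x\in\mathbb Z^A.$$
Then $\Phi(z)-\Phi(z-e_a)=F_a(z/k)$ for every sample $z$, which gives (4.2).

To prove (4.1), let $x,y\in L$, put $d=x-y$, and suppose that $d_a>0$. Let $C$ be the smallest member of $\mathcal B$ that contains $a$ and has $d(C)\le0$. It exists because $d(A)=0$. The child of $C$ that contains $a$ has a positive $d$-sum, so another child has a negative one. Descend from that child, through children with negative sums, to a singleton $\{b\}$.

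Every member $B$ that contains $a$ but not $b$ has $d(B)\ge1$. Every member that contains $b$ but not $a$ has $d(B)\le-1$. For each of these sets, the exchange in (4.1) lowers the larger of $x(B),y(B)$ by one and raises the smaller by one. By convexity, this does not increase $\psi_B(x(B))+\psi_B(y(B))$. All other terms are unchanged. ∎

### A.6. Proof of Proposition 2

Each diagonal entry is the strict maximum of its column, so the pure states are strict equilibria. Take indices modulo 3. Direct comparison shows that action $a$ is the unique best response to the samples $2e_a+e_{a+1}$ and $e_a+2e_{a+1}$. The sample $e_1+e_2+e_3$ produces a tie, which goes to action 1.

It follows that $\dot p_a\ge(3p_{a+1}^2-1)p_a$, so no interior trajectory converges to $e_{a+1}$. With $p_1=1-p_2-p_3$, the dynamic is
$$\dot p_2=p_2\big(p_2^2+3p_2p_3+3p_3^2-1\big),\qquad \dot p_3=p_3\big(p_3^2+3p_3p_1+3p_1^2-1\big).$$

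For $p_3\in[0.45,0.5]$, let $p_2$ and $p_1$ be the positive numbers that make the respective brackets zero. Both are continuous and decreasing in $p_3$. Substitution shows that

- at $p_3=0.45$, we have $0.24<p_2<0.25$ and $p_1>0.33$;
- at $p_3=0.5$, we have $p_2<0.16$ and $0.30<p_1<0.31$.

The sum $p_1+p_2+p_3$ thus passes through 1. This gives an interior rest point with $p_1>0.3$, $p_2<0.25$ and $0.45<p_3<0.5$. The Jacobian there is
$$\begin{pmatrix}p_2(2p_2+3p_3)&p_2(3p_2+6p_3)\\-p_3(3p_3+6p_1)&-p_3(p_3+3p_1)\end{pmatrix}.$$
Its determinant is positive, because $3p_2+6p_3>2p_2+3p_3$ and $3p_3+6p_1>p_3+3p_1$. Its trace is less than $0.25\cdot2-0.45\cdot1.35<0$. The rest point is therefore asymptotically stable. ∎

### A.7. Proof of Theorem 3

Let $n_a$ be the number of agents who play $a$. Suppose that all agents play actions in a closed set $S$, which then remains true forever. Initially we take $S=A$. If $|S|=1$, the process is absorbed.

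Let $|S|\ge2$, and let $(r_a)_{a\in S}$ be quotas. We show that, in expected time at most $k(k+2m)\ln N$, either the process is absorbed or all agents play actions in a smaller closed set. There are at most $m-1$ such stages, so the theorem follows from the strong Markov property.

Since $N\ge3$, we have $\ln N>1$. The expected time until every agent has revised is $\sum_{j=1}^N1/j\le2\ln N$.

**Case I: $r_a\ge k$ for some $a\in S$.** The set $S\setminus\{a\}$ is closed, and $a$ can be chosen only after the sample $ke_a$. If $f(ke_a)\ne a$, then $a$ disappears once everyone has revised.

Otherwise, $n_a$ is a birth and death chain, and the stage ends when it reaches 0 or $N$. A sample that consists only of $a$ has $a$ as its first two observations. At $n_a=j\in\{1,\dots,N-1\}$, the upward and downward rates therefore satisfy
$$\lambda_j\le\frac{(N-j)\,j\,(j-1)}{(N-1)(N-2)},\qquad \mu_j\ge j\Big(1-\frac{(j-1)(j-2)}{(N-1)(N-2)}\Big)=\frac{j(N-j)(N+j-3)}{(N-1)(N-2)}.$$
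Thus $\mu_j\ge2\lambda_j$ and $\mu_j\ge j(N-j)/N$.

Each jump is downward with probability at least $2/3$, so $2^{n_a}$ is a supermartingale along the jumps. After a downward jump from $j$, the chain consequently returns to $j$ with probability at most $1/2$. The expected number of visits to $j$ is therefore at most 3. The expected length of the stage is at most
$$3\sum_{j=1}^{N-1}\frac{N}{j(N-j)}=6\sum_{j=1}^{N-1}\frac1j\le12\ln N\le k(k+2m)\ln N.$$

**Case II: $r_a<k$ for all $a\in S$.** Let
$$\Omega=\{n\in\mathbb Z^S:\ n(S)=N,\ n_a\ge r_a\text{ for all }a\in S\}.$$
In a state outside $\Omega$, some action has $n_a<r_a$. Since the observed agents are distinct, $a$ is never chosen again. It disappears in expected time at most $2\ln N$, and $S\setminus\{a\}$ is closed. It remains to bound the time needed to leave $\Omega$.

For any integer vector $x\ge r$, define
$$\rho(x)=\prod_{a\in S}\frac{(x_a-r_a)!}{x_a!},\qquad h(z\mid x)=\frac{\prod_{a\in S}\binom{x_a}{z_a}}{\binom{x(S)}{k}}.$$
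Thus $h(z\mid x)$ is the probability of drawing $z$ without replacement from a group with composition $x$. Let $P(n',n)$ be the transition probability of a single revision, counting revisions that change nothing. We claim that
$$\sum_{n'\in\Omega}\rho(n')P(n',n)\ \le\ \Big(1-\frac1{kN}\Big)\rho(n)\qquad\text{for all }n\in\Omega.\tag{A.6}$$

*The inflow to $n$.* Consider a revision that ends in $n$ after sample $z$, and put $a=f(z)$. The other agents have composition $x=n-e_a$. We need $z\le x$, that is, $z\le n$ and $z_a<n_a$. In that case $x_a\ge z_a\ge r_a$, so $x\ge r$.

The preceding state is $x+e_b$ for some $b\in S$. In that state, a $b$-player is selected to revise with probability $(x_b+1)/N$. We have the three identities
$$\sum_{b\in S}(x_b+1)\,\rho(x+e_b)=\rho(x)\sum_{b\in S}(x_b+1-r_b)=(N-k)\,\rho(x),$$
$$\rho(x)=\rho(n)\,\frac{n_a}{n_a-r_a},\qquad h(z\mid x)=h(z\mid n)\,\frac{n_a-z_a}{n_a}\cdot\frac{N}{N-k}.$$
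The first uses the sum of the quotas. Multiplying, we find that the contribution of $z$ to the left-hand side of (A.6) is
$$\rho(n)\,h(z\mid n)\,\frac{n_a-z_a}{n_a-r_a}.$$

Let probabilities and expectations now refer to $z\sim h(\cdot\mid n)$, and put $W_a=\Pr(f(z)=a)$. Since $S$ is closed, $\sum_{a\in S}W_a=1$. The left-hand side of (A.6) therefore equals $\rho(n)\big(1-\sum_{a\in S}\Lambda_a\big)$, where
$$\Lambda_a=\begin{cases}W_a&\text{if }n_a=r_a,\\[4pt] \mathbb E\Big[\dfrac{z_a-r_a}{n_a-r_a}\,\mathbf 1_{\{f(z)=a\}}\Big]&\text{if }n_a>r_a.\end{cases}$$

*The loss of mass.* To prove (A.6), it suffices to show that $\Lambda_a\ge W_a/(kN)$. This is immediate if $n_a=r_a$, so assume that $n_a>r_a$. Define $P_a^0$ and $P_a^+$ as in Appendix A.1, for the present distribution of $z$.

Regard samples as equally likely $k$-subsets of the $N$ agents. In a subset counted in $P_a^0$, exchange a member who does not play $a$ for an $a$-player outside the subset. Because $r_a<k$, there are at least $n_a-r_a$ ways to do this. By (R), each result is counted in $P_a^+$. Each resulting subset arises from at most $k(N-n_a)$ such exchanges. Hence
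$$(n_a-r_a)P_a^0\le k(N-n_a)P_a^+,\qquad\text{and so}\qquad(n_a-r_a)W_a\le kN\,P_a^+.$$
Since $\Lambda_a\ge P_a^+/(n_a-r_a)$, this proves (A.6).

*The exit time.* Start the stage at $n^0\in\Omega$. The point mass at $n^0$ is bounded above by $\rho/\rho(n^0)$. Iterating (A.6), we see that the probability of remaining in $\Omega$ for $j$ revisions is at most
$$M\Big(1-\frac1{kN}\Big)^j,\qquad\text{where }M=\frac{\sum_{n\in\Omega}\rho(n)}{\rho(n^0)}.$$
We have $|\Omega|\le N^{m-1}$, and $N^{-(k+m-1)}\le\rho\le1$ on $\Omega$. Thus $M\le N^{k+2m-2}$.

The number of revisions by time $t$ is Poisson with mean $Nt$, independently of their outcomes. The probability of remaining in $\Omega$ until time $t$ is therefore at most $\min\{1,Me^{-t/k}\}$. Integrating over $t$ bounds the expected exit time by $k(1+\ln M)$. The expected length of the stage is at most
$$k+k(k+2m-2)\ln N+2\ln N\ \le\ k(k+2m)\ln N.\qquad∎$$
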